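\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{caps}{.2cm}{.2cm}{\itshape}{}{\scshape}{.}{1em}{}
\newtheoremstyle{capsrm}{.2cm}{.2cm}{}{}{\scshape}{.}{1em}{}
\theoremstyle{caps}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{capsrm}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\two}{\mathbf 2}
\newcommand{\pn}[2]{\langle #1,#2\rangle}

\title{G-dinaturality in a fixed category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petri\'c's criterion for the composition of g-dinatural transformations is
sharpened so as to take the categories into account. For every pattern of
composition that contains a loop, the target categories in which dinaturality
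is always preserved are exactly those satisfying Malcev's quadrangle
condition. For a fixed source category, dinaturality at a morphism is shown to
depend on how close that morphism is to an isomorphism. As an application, the
absence of loops is proved necessary in every single bicartesian closed
category that is not a preorder.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find out in which categories a loop really
prevents dinatural transformations from composing. These transformations were
introduced by Dubuc and Street in \cite{DS70}. Extending a result of Eilenberg
and Kelly \cite{EK66}, Petri\'c proved in \cite[Theorem 2.2]{P03} that
g-dinatural transformations with graphs $\Phi$ and $\Psi$ compose in
\emph{all} categories iff the amalgamation $\Phi+\Psi$ has no alternating
loop. McCusker and Santamaria \cite{MS21} gave another proof, by Petri nets,
which covers longer composites too.

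In the presence of a loop, Petri\'c's proof gives a failure in a category
constructed for that purpose, and the influence of a given category is
expressly left aside in \cite{P03}. Some sufficient conditions of this other
kind are known. Dinatural transformations compose when certain squares are
pullbacks or pushouts \cite{DS70}, when they are realizable \cite{BFSS90}, and
when the source category is a groupoid \cite{LLV26}.

We look for conditions that are also necessary, for composites of any length.
In Section 3 the target category is fixed, and the answer is complete:
dinaturality is always preserved iff there is no loop or the target satisfies
Malcev's quadrangle condition (Theorem \ref{target}). In Section 4 we fix the
source category and one of its morphisms (Theorem \ref{source}). If the source
has an initial and a terminal object, there are exactly three possible
behaviours. For an arbitrary source the criterion is exact except in one case,
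where we obtain a necessary and a sufficient condition that differ by one step
of a hierarchy. A consequence is the converse of the result on groupoids. In
Section 5 the source and the target coincide, as they do in \cite{P03}.

\medskip\noindent
{\bf Notation.} Composition is written by juxtaposition. A \emph{signed set}
is a finite set whose elements, called \emph{places}, are positive or
negative. For a signed set $M$, let $\cC^M$ be the product of one copy of
$\cC$ for each positive place and one copy of $\cC^{op}$ for each negative
place. As in \cite{P03}, $\pn{x}{y}$ is the tuple with $x$ in the positive
places and $y$ in the negative ones. The ordered set $\{0<1\}$ is denoted by
$\two$.

\medskip\noindent
{\bf G-dinatural transformations.} Let $F:\cC^M\to\cD$ and
$G:\cC^{M'}\to\cD$ be functors. A family of morphisms
$\gamma(A):F\pn AA\to G\pn AA$ is \emph{dinatural at} $f:A\to B$ when
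\begin{equation}\label{hex}
G\pn f{1_A}\,\gamma(A)\,F\pn{1_A}f=G\pn{1_B}f\,\gamma(B)\,F\pn f{1_B}.
\end{equation}
A \emph{graph} from $M$ to $M'$ is a finite set $V$ of \emph{components}
together with a map $\pi:M+M'\to V$. (The edges used in \cite{P03} can be
recovered from these data.) A \emph{g-dinatural transformation} from $F$ to
$G$ with this graph is a family $\alpha(X):F(X\pi)\to G(X\pi)$, indexed by
the maps $X:V\to Ob(\cC)$, that satisfies (\ref{hex}) in each variable
$v\in V$, at every $f$, when the other variables are held fixed.

\section{Nets and labellings}

In this section we turn the problem into a combinatorial one. Nets and slides
are a version of the Petri nets and firings of \cite{MS21}, and the model in
Lemma \ref{complete} plays the part of the free category of \cite{P03}.

Let $M_0,\ldots,M_k$ be signed sets, and for $1\le i\le k$ let $(V_i,\pi_i)$
be a graph from $M_{i-1}$ to $M_i$. Their \emph{net} $N$ is the following
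directed multigraph. Its vertices of \emph{level} $i$ are the elements of
$V_i$. There is one more point $\infty$, which we do not count as a vertex,
and we put $\pi_0(p)=\infty$ for $p\in M_0$ and $\pi_{k+1}(p)=\infty$ for
$p\in M_k$. A positive place $p\in M_i$ is an edge from $\pi_i(p)$ to
$\pi_{i+1}(p)$, and a negative place is an edge in the opposite direction.
The edges leaving $\infty$ are \emph{inputs}, and those entering it are
\emph{outputs}. A \emph{cycle} is a simple directed closed path that avoids
$\infty$. For $k=2$, the net has a cycle iff the amalgamation of the two
graphs has an alternating loop.

We assume that $N$ is connected when $\infty$ is removed. Nothing is lost by
this. The variables of a composite are the connected components of $N$, and
they are tested one at a time. A counterexample for one component extends to
the whole net by dummy arguments.

A \emph{model} of $N$ over $\cC$ in $\cD$ consists of functors
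$F_i:\cC^{M_i}\to\cD$ and g-dinatural transformations $\alpha_i$ from
$F_{i-1}$ to $F_i$ with the given graphs. Its \emph{composite} is the family
$\alpha_k(A)\cdots\alpha_1(A)$, in which all the variables are set equal to
$A$. For a morphism $f$ of $\cC$, let $P_f(N,\cD)$ mean that the composite of
every model over $\cC$ in $\cD$ is dinatural at $f$. We write $P(N,\cC,\cD)$
if this holds for every $f$ in $\cC$, and $P_f(N)$ if it holds for every
$\cD$. The property $P(\Phi,\Psi)$ of \cite{P03} says that $P(N,\cA,\cA)$
holds for every $\cA$.

\begin{example}\label{ordinary}
For two ordinary dinatural transformations between functors
$\cC^{op}\times\cC\to\cD$, the net has two vertices, joined by one edge in
each direction. Each vertex has one input and one output.
\end{example}

Fix objects $A$ and $B$ of $\cC$. A \emph{labelling} assigns an object $X_v$
to each vertex $v$, and a morphism $X_v\to X_{v'}$ to each edge $v\to v'$.
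Here $X_\infty$ is read as $A$ for inputs and as $B$ for outputs. For
$h:X\to Y$, a \emph{slide at $v$ along $h$} is the following change, made in
either direction, with all other labels left as they are:
\[
\begin{array}{ccc}
\text{label of }v&\text{edges $e$ entering }v&\text{edges $e$ leaving }v\\[2pt]
X&a_e&b_eh\\
Y&ha_e&b_e
\end{array}
\]
Slides generate an equivalence relation $\sim$. A slide along an isomorphism
is always possible. Composing the label of a given input or output with a
fixed morphism, at the end $\infty$, takes slides to slides.

\begin{lemma}\label{block}
Let $U$ be a set of vertices that contains no cycle. Suppose that its vertices
all have the same label and that the edges inside $U$ are labelled by
identities. Then a slide at $U$, treated as a single vertex, is a sequence of
slides.
\end{lemma}

\begin{proof}
Let the edges leaving $U$ have labels $b_eh$. List $U$ so that each vertex
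comes after its successors in $U$, and slide along $h$ in this order. When $v$
is reached, the edges from $v$ to other vertices of $U$ are labelled $h$, so
the slide at $v$ is possible, and it restores identities on these edges.
\end{proof}

For $f:A\to B$, let $\lambda_0$ be the labelling with $A$ at all vertices, $f$
on the outputs and identities on the other edges. Let $\lambda_1$ be the
labelling with $B$ at all vertices, $f$ on the inputs and identities on the
other edges.

\begin{lemma}\label{complete}
$P_f(N)$ holds iff $\lambda_0\sim\lambda_1$. If $\cC$ is small, this is also
equivalent to $P_f(N,\cD)$ for any one category $\cD$ that admits a faithful
functor from $\Set$.
\end{lemma}

\begin{proof}
In a model, the \emph{value} of a labelling $\lambda$ with objects $X$ is
\[
F_k(\lambda|M_k)\,\alpha_k(X|V_k)\cdots F_1(\lambda|M_1)\,\alpha_1(X|V_1)\,
F_0(\lambda|M_0):\ F_0\pn AB\to F_k\pn BA .
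\]
The values of $\lambda_0$ and $\lambda_1$ are the two sides of (\ref{hex})
for the composite. The edges leaving $v\in V_i$ are its negative places in
$M_{i-1}$ and its positive places in $M_i$, and its other places enter it. In
a slide at $v$ along $h$, functoriality lets us move the copies of $h$ next to
$\alpha_i$. The two values are then equal by dinaturality of $\alpha_i$ in
$v$. Hence $\lambda_0\sim\lambda_1$ implies $P_f(N)$.

For the converse we construct a model in sets (of a larger universe, if $\cC$
is large). Consider the part of $N$ made of the vertices of level at most $i$
and the edges in $M_0,\ldots,M_i$. Each $p\in M_i$ has a free end where
$\pi_{i+1}(p)$ used to be. For an object $x$ of $\cC^{M_i}$, let $F_i(x)$ be
the set of labellings of this part with $x_p$ at the free end of $p$, modulo
slides. Composition at the free ends makes $F_i$ a functor. Let $\alpha_i(X)$
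extend a labelling by putting $X$ on $V_i$ and identities on $M_i$. The two
sides of (\ref{hex}) for $\alpha_i$ in the variable $v$ yield labellings that
differ by a slide at $v$, so $\alpha_i$ is g-dinatural.

Now $F_k\pn BA$ is the set of $\sim$-classes of labellings of $N$. The value
of $\lambda$ sends the tuple of identities in $F_0\pn AB$ to the class of
$\lambda$. So the composite is dinatural at $f$ only if
$\lambda_0\sim\lambda_1$. A faithful functor $\Set\to\cD$ preserves models and
failures of (\ref{hex}).
\end{proof}

If $N$ has no cycle, Lemma \ref{block} applied to the set of all vertices
gives $\lambda_0\sim\lambda_1$. This is the known sufficiency of the criterion
of \cite{P03} and \cite{MS21}. The argument does not use connectedness. So,
taking $k=1$, a g-dinatural transformation satisfies (\ref{hex}) when all its
variables are set equal.

\section{A fixed target category}

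A category satisfies the \emph{quadrangle condition} when, for all morphisms
\[
a_i:T\to X_i,\quad s_i:S\to X_i,\quad t_i:X_i\to U,\quad b_i:X_i\to R
\qquad(i=0,1),
\]
the following implication holds:
\begin{equation}\tag{Q}
t_0s_0=t_1s_1,\quad t_0a_0=t_1a_1,\quad b_0s_0=b_1s_1
\quad\Longrightarrow\quad b_0a_0=b_1a_1 .
\end{equation}
Malcev \cite{M37} introduced this as a necessary condition for embedding a
semigroup in a group; see \cite{J08} for embeddings of categories in
groupoids. It holds in preorders and in subcategories of groupoids. A category
with a terminal object satisfies it only if it is a preorder: take $U$
terminal and the $s_i$ and $b_i$ identities.

\begin{lemma}\label{Qsuff}
Let $f:A\to B$, and let a model of $N$ be given. Suppose that, for $0<j<k$,
the implication {\rm(Q)} holds for all $a_i$ and $b_i$ when
\[
s_0=F_j\pn{1_A}f,\quad s_1=F_j\pn f{1_B},\quad
t_0=F_j\pn f{1_A},\quad t_1=F_j\pn{1_B}f .
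\]
Then the composite is dinatural at $f$.
\end{lemma}

\begin{proof}
Set all the variables equal, so that each $\alpha_j$ is dinatural at $f$.
Assume inductively that $\gamma=\alpha_j\cdots\alpha_1$ is dinatural at $f$,
and put
\begin{align*}
a_0&=\gamma(A)F_0\pn{1_A}f,& b_0&=F_{j+1}\pn f{1_A}\alpha_{j+1}(A),\\
a_1&=\gamma(B)F_0\pn f{1_B},& b_1&=F_{j+1}\pn{1_B}f\alpha_{j+1}(B).
\end{align*}
The three premises of (Q) are the functoriality of $F_j$, equation
(\ref{hex}) for $\gamma$, and equation (\ref{hex}) for $\alpha_{j+1}$. The
conclusion is (\ref{hex}) for $\alpha_{j+1}\gamma$.
\end{proof}

For the converse we must realize an arbitrary failure of (Q) on an arbitrary
cycle, without using any structure in $\cD$.

\begin{lemma}\label{Qnec}
If $N$ has a cycle and $\cD$ does not satisfy the quadrangle condition, then
$P(N,\two,\cD)$ fails at the arrow $0\to1$.
\end{lemma}

\begin{proof}
Take morphisms that satisfy the premises of (Q) but not its conclusion. Let
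$\Diamond$ be the ordered set with least element $\bot$, greatest element
$\top$, and two incomparable elements $e_0$ and $e_1$. The square
$t_0s_0=t_1s_1$ is a functor $E:\Diamond\to\cD$ with $E(e_i)=X_i$. By the
second premise, $a_0$ and $a_1$ extend to a cone from $T$ to the restriction
of $E$ to $\{e_0,e_1,\top\}$. By the third, $b_0$ and $b_1$ extend to a cocone
from the restriction of $E$ to $\{\bot,e_0,e_1\}$ to $R$.

Let $Z$ be a cycle, and let $r<r'$ be the least and the greatest level of its
vertices. For $r\le j<r'$, the set $Z_j$ of edges of $Z$ in $M_j$ contains
places of both signs. Given $x\in\two^{M_j}$, put a midpoint with value $x_p$
on each $p\in Z_j$. These midpoints cut $Z$ into a \emph{left part}, with the
vertices of level at most $j$, and a \emph{right part}. Call $x$ \emph{left
admissible} if the vertices of the left part can be given values in $\two$ so
that values never decrease along this part, midpoints included. Define
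\emph{right admissible} in the same way.

Positive places point from left to right, and negative places from right to
left. Hence the left admissible $x$ form an up-set of $\two^{M_j}$, and the
right admissible $x$ form a down-set. If $x$ is both, the values never
decrease around the whole of $Z$, so $x$ is constant on $Z_j$. Put
\[
\theta_j(x)=\begin{cases}
\bot&\text{if $x$ is not left admissible,}\\
e_i&\text{if $x$ is left and right admissible, and equals $i$ on $Z_j$,}\\
\top&\text{if $x$ is left but not right admissible.}
\end{cases}
\]
Since $Z_j$ has places of both signs, a tuple that is $0$ on $Z_j$ is
incomparable with one that is $1$ on $Z_j$. It follows that
$\theta_j:\two^{M_j}\to\Diamond$ is monotone. Let $F_j$ be $E\theta_j$ for
$r\le j<r'$, the constant functor $T$ for $j<r$, and the constant functor $R$
for $j\ge r'$. For $j<r$ and for $j>r'$, let $\alpha_j$ consist of identities.

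Let $r<j<r'$ and $X:V_j\to\two$, and let $x$ and $x'$ be the restrictions of
$X\pi_j$ to $M_{j-1}$ and $M_j$. Using $X$ for the values at level $j$, we see
that $x'$ is left admissible if $x$ is, and that $x$ is right admissible if
$x'$ is. If $x$ is left admissible and $x'$ is right admissible, we obtain
nondecreasing values around $Z$. They are all equal, so
$\theta_{j-1}(x)=\theta_j(x')$ in that case. Thus
$\theta_{j-1}(x)\le\theta_j(x')$ always. Let $\alpha_j(X)$ be the image of
this inequality under $E$. Then $\alpha_j$ is g-dinatural, because all its
hexagons are images of diagrams in an ordered set.

For $X:V_r\to\two$, the restriction of $X\pi_r$ to $M_r$ is left admissible.
Let $\alpha_r(X)$ be the corresponding component of the cone. The two sides of
any instance of (\ref{hex}) for $\alpha_r$ are then the same component of the
cone, so $\alpha_r$ is g-dinatural. Dually, for $X:V_{r'}\to\two$ the
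restriction of $X\pi_{r'}$ to $M_{r'-1}$ is right admissible, and the cocone
gives a g-dinatural $\alpha_{r'}$.

The composite of this model is $b_0a_0$ at $0$ and $b_1a_1$ at $1$. As $F_0$
and $F_k$ are constant, these are the two sides of (\ref{hex}), and they
differ.
\end{proof}

Call $f:A\to B$ \emph{one-way} if there is no morphism $B\to A$. The two
lemmata now give our main theorem.

\begin{theorem}\label{target}
Let $N$ be any net, $\cD$ any category, and $f$ a one-way morphism of any
category. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $P(N,\cC,\cD)$ holds for every $\cC$;
\item[\rm(b)] $P_f(N,\cD)$ holds;
\item[\rm(c)] $N$ has no cycle, or $\cD$ satisfies the quadrangle condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). By Section 2 and Lemma \ref{Qsuff}, (c) implies (a).
Suppose that (c) fails, and let $f:A\to B$ lie in $\cC$. Put $\chi(X)=1$ if
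there is a morphism $B\to X$, and $\chi(X)=0$ otherwise. This is a functor
$\cC\to\two$ that sends $f$ to $0\to1$. Precomposing the model of Lemma
\ref{Qnec} with $\chi$ refutes (b).
\end{proof}

Theorem 2.2 of \cite{P03} follows on taking $k=2$ and letting both categories
be that of finite sets. Note that all nets with a cycle single out the same
class of targets. Note also that pullback and pushout squares satisfy the
hypothesis of Lemma \ref{Qsuff}, which accounts for the conditions of
\cite{DS70}.

\section{A fixed source category}

We now fix $f:A\to B$ in $\cC$ and study $P_f(N)$. Here different nets with
cycles behave differently, according to how far the cycles are from $\infty$.

A walk in $N$ may traverse edges in both directions. Its \emph{word} has a $+$
for each forward step and a $-$ for each backward step. A \emph{run} is a
possibly empty walk whose steps all have the same sign. Suppose that $N$ has a
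cycle and at least one input or output. For $\varepsilon\in\{+,-\}$, the
\emph{depth} $d^\varepsilon$ is the least $d$ such that some cycle can be
reached from $\infty$ by $d$ runs of alternating signs, the first of sign
$\varepsilon$. Prefixing an empty run shows that $|d^+-d^-|\le1$.

For a nonempty word $w$ of length $n$, consider the path with vertices
$0,\ldots,n$ whose word, read from $0$, is $w$. We label both ends by $B$,
allow slides only at the inner vertices, and write a labelling as the list of
its edge labels. An endomorphism $g$ of $B$ is \emph{$w$-null} if
\[
(g,1,\ldots,1)\sim(1,1,\ldots,1).
\]
(Such zigzags are familiar from the localization of categories; cf.\
\cite{DK80}.) Let $L^\varepsilon_d$ be the class of morphisms $gu$ such that
$u$ is an isomorphism and $g$ is null for the alternating word of length $d$
that begins with $\varepsilon$. Thus $L_1^+=L_1^-$ is the class of
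isomorphisms. By the next lemma,
$L_d^+\cup L_d^-\subseteq L_{d+1}^+\cap L_{d+1}^-$.

\begin{lemma}\label{words}
{\rm(i)} If $w$ is a subsequence of $w'$, then $w$-null implies $w'$-null.
{\rm(ii)} If $w'$ is obtained from $w$ by doubling a letter, then $w'$-null
implies $w$-null.
\end{lemma}

\begin{proof}
(i) It suffices to insert one letter. This splits a vertex into two, joined by
a new edge, which we label by an identity. Slides at inner vertices lift by
Lemma \ref{block}. This settles the matter unless the new letter stands first
and differs from the first letter of $w$. In that case we obtain
$(1,g,1,\ldots)\sim(1,1,1,\ldots)$. Composing the first label with $g$ gives
$(g,g,1,\ldots)\sim(g,1,1,\ldots)$, and a slide at vertex $1$ along $g$ gives
$(g,g,1,\ldots)\sim(1,1,1,\ldots)$.

(ii) Compose the labels of the two edges. Each slide becomes a slide or an
equality.
\end{proof}

The next proof adapts Williams's passage from strong shift equivalence to
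shift equivalence \cite{W73}. A \emph{splitting} of $\ell:X\to X$ is a pair
$\rho:X\to B$, $\iota:B\to X$ such that
\[
\rho\iota=1_B,\qquad \rho\ell=\rho,\qquad \ell\iota=\iota,\qquad
\iota\rho=\ell^{\,n}\ \text{ for some }n\ge0 .
\]
A splitting of $1_X$ is thus an isomorphism $X\to B$ together with its
inverse.

\begin{lemma}\label{nec}
Let $c$ be a vertex of a cycle $Z$, and suppose that
$\lambda_0\sim\lambda_1$. Then there is an isomorphism $u:A\to B$ such that
$fu^{-1}$ is null for the word of every simple path from $\infty$ to $c$ that
meets $Z$ only in $c$.
\end{lemma}

\begin{proof}
The \emph{loop} of a labelling is the composite of its labels around $Z$,
starting at $c$. Slides at vertices other than $c$ leave it unchanged. A slide
at $c$ along $h:X\to Y$ relates loops of the form $\ell=h'h$ and $\ell'=hh'$.
If $(\rho,\iota)$ splits $\ell$, then $(\rho',\iota')=(\rho h',h\iota)$ splits
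$\ell'$, since
\[
\rho h'h\iota=1_B,\quad \rho h'\ell'=\rho\ell h'=\rho h',\quad
\ell'h\iota=h\ell\iota=h\iota,\quad h\iota\rho h'=(\ell')^{n+1}.
\]
Symmetrically, if $(\rho',\iota')$ splits $\ell'$, then
$(\rho,\iota)=(\rho'h,h'\iota')$ splits $\ell$. In both directions we have
\begin{equation}\label{transfer}
\rho=\rho'h,\qquad \iota'=h\iota .
\end{equation}
Fix a sequence of slides from $\lambda_1$ to $\lambda_0$, and carry the
splitting $(1_B,1_B)$ along it. We end with a splitting $(u,u^{-1})$ of $1_A$.

Let $W$ be a path as in the statement. Restrict each labelling of the sequence
to $W$, and modify the label $a$ of the last edge. Replace it by $\rho a$ if
this edge enters $c$, and by $a\iota$ if it leaves $c$, where $(\rho,\iota)$
is the current splitting. The end $c$ is now always labelled $B$. By
(\ref{transfer}), slides at $c$ do not change the modified labelling. Slides
at inner vertices of $W$ remain slides, and the other slides have no effect.
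So the modified restrictions of $\lambda_1$ and $\lambda_0$ are equivalent.

In the modified restriction of $\lambda_0$, slide every inner vertex along
$u$. If $W$ begins with an output, we obtain
$(1,\ldots,1)\sim(fu^{-1},1,\ldots,1)$. If it begins with an input, we obtain
$(f,1,\ldots,1)\sim(u,1,\ldots,1)$, and we compose the first label with
$u^{-1}$.
\end{proof}

For the other direction we collapse the net onto a zigzag, as one does in
retracting an ordered set onto a fence (cf.\ \cite{DR81}).

\begin{lemma}\label{suff}
Let $N$ have a cycle and an input or output, and let $f=gu$ with $u$ an
isomorphism. Then $\lambda_0\sim\lambda_1$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $g$ is null for the alternating word of length $d$ that begins
with $\varepsilon$, and $d<d^{-\varepsilon}$;
\item[\rm(ii)] $g$ is both $(+-)$-null and $(-+)$-null, and $d^+,d^-\ge2$.
\end{enumerate}
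\end{lemma}

\begin{proof}
For a set $E$ of edges, let $[E]$ be the labelling with $B$ at all vertices
and at $\infty$, with $g$ on $E$, and with identities elsewhere. Let $I$ and
$O$ be the sets of inputs and outputs. Sliding all the vertices of $\lambda_0$
along $u$ gives $[O]$ with its inputs composed with $u$, and $\lambda_1$ is
$[I]$ with its inputs composed with $u$. So it suffices to prove
$[O]\sim[I]$. This statement is invariant under reversing all edges and all
morphisms.

(i) We may therefore assume that $\varepsilon=+$. Let $\delta(v)$ be the least
$j\ge0$ such that $v$ is reached from $\infty$ by $j+1$ alternating runs, the
first of them backward. In particular $\delta(\infty)=0$. The last run is
backward for even $j$ and forward for odd $j$. Hence an edge whose ends have
different values of $\delta$ goes from an even value to an adjacent odd value.
The same holds for $\varphi=\min(\delta,d)$. Let $U_j$ be the set of vertices
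with $\varphi=j$. Since $d<d^-$, all cycles lie in $U_d$.

A labelling of the path with the word $+-+\cdots$ of length $d$ induces a
labelling of $N$. The vertices of $U_j$ get the label of $j$, an edge along
which $\varphi$ changes gets the label of the corresponding edge of the path,
and the other edges get identities. A slide at $j$, for $0<j<d$, lifts to
$U_j$ by Lemma \ref{block}. Hence $[\emptyset]\sim[E]$, where $E$ is the set
of edges going from value $0$ to value $1$. Composing the outputs with $g$
gives $[O]\sim[O\cup E]$.

The set $O\cup E$ consists of the edges leaving $U_0$ and the inputs entering
$U_1$. The edges entering $U_0$ are exactly the remaining inputs. So a slide
at $U_0$ along $g$ gives $[O\cup E]\sim[I]$.

(ii) Let $U^+$ be the set of vertices reachable from an input by a directed
path, and $U^-$ the set of those from which an output is so reachable. Put
\[
H=U^+\setminus U^-,\qquad J=U^+\cap U^-,\qquad K=U^-\setminus U^+ .
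\]
These sets contain no cycle. No edge leaves $H$, and no edge enters $K$. Start
from $[O]$. Since $g$ is $(+-)$-null, slides at $H$ can change the label from
$1$ to $g$ on any chosen set of edges entering $H$. Do this for those that
come from $\infty$ or from $J$. Now all edges leaving $J$ are labelled $g$, so
we can slide $J$ along $g$. After that, the edges labelled $g$ are the inputs
and some edges leaving $K$. Since $g$ is $(-+)$-null, slides at $K$ change the
latter labels to $1$, and we reach $[I]$.
\end{proof}

\begin{theorem}\label{source}
Let $N$ have a cycle, and let $f:A\to B$ be a morphism of any category. If $N$
has no inputs and no outputs, then $P_f(N)$ holds iff $A\cong B$. Otherwise:
\begin{enumerate}
\item[\rm(a)] if $\min(d^+,d^-)=1$, then $P_f(N)$ holds iff $f$ is an
isomorphism;
\item[\rm(b)] if $d=d^\varepsilon<d^{-\varepsilon}$, then $P_f(N)$ holds iff
$f\in L^\varepsilon_d$;
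\item[\rm(c)] if $d^+=d^-=d\ge2$, then
$f\in L^+_{d-1}\cup L^-_{d-1}\ \Rightarrow\ P_f(N)\ \Rightarrow\
f\in L^+_d\cap L^-_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemma \ref{complete} throughout. By Lemma \ref{nec}, $P_f(N)$ implies
$A\cong B$. Sliding all the vertices along an isomorphism $u:A\to B$ turns
$\lambda_0$ into $\lambda_1$ if there are no inputs and outputs, and also if
$u=f$.

Suppose that $P_f(N)$ holds, and take a walk that realizes $d^\varepsilon$ and
ends on a cycle $Z$. Stop it at its first vertex in $Z$ and erase its closed
subwalks. This gives a path to which Lemma \ref{nec} applies. Its word is a
subsequence of a word obtained, by doubling letters, from the alternating word
of length $d^\varepsilon$ that begins with $\varepsilon$. By Lemma
\ref{words}, $f\in L^\varepsilon_{d^\varepsilon}$. This proves all the
necessity claims. The remaining sufficiency claims are Lemma \ref{suff}(i).
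\end{proof}

\begin{corollary}\label{three}
Let $\cC$ have an initial and a terminal object. The morphisms $f:A\to B$ for
which $P_f(N)$ holds are:
\begin{enumerate}
\item[\rm(a)] all morphisms, if $N$ has no cycle;
\item[\rm(b)] the isomorphisms, if a directed path leads from an input to a
cycle or from a cycle to an output;
\item[\rm(c)] those with $A\cong B$, in all other cases.
\end{enumerate}
\end{corollary}

\begin{proof}
A slide to the terminal object shows that every endomorphism is $(+-)$-null.
Dually, every endomorphism is $(-+)$-null. Apply Theorem \ref{source} and
Lemma \ref{suff}(ii).
\end{proof}

\begin{corollary}\label{groupoid}
Let $\cC$ be small. If $\cC$ has a morphism between non-isomorphic objects,
then $P(N,\cC,\Set)$ holds iff $N$ has no cycle. Ordinary dinatural
transformations between functors $\cC^{op}\times\cC\to\Set$ always compose iff
$\cC$ is a groupoid.
\end{corollary}

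\begin{proof}
Apply Lemma \ref{complete} and Theorem \ref{source}. The net of Example
\ref{ordinary} has $d^+=1$.
\end{proof}

The first of the following two examples shows that arbitrarily large depths
matter, so that some hypothesis is needed in Corollary \ref{three}. The second
shows that in case (c) of Theorem \ref{source} the depths do not determine the
answer.

\begin{example}
Let $m$ be odd. Order $\{0,\ldots,m\}$ by putting each even number below its
neighbours. For $i\preceq j$, let the set of morphisms $i\to j$ be $\mathbb N$
if $j\ne m$, and a singleton if $j=m$. Composition is addition. Let $g_j$ be
the generator of the endomorphisms of $j$, with $g_m$ the identity. The only
isomorphisms are identities.

A labelled path from $0$ to $0$ with fewer than $2m$ edges does not meet the
object $m$. So the signed sum of its labels is invariant under slides, and
$g_0\notin L_d^\pm$ for $d<2m$.

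On the other hand, for $j<m$ the morphism $g_j$ is null for the alternating
word of length $2(m-j)$ that begins with $+$ if $j$ is even and with $-$ if
$j$ is odd. For $j=m-1$, slide to $m$. For smaller even $j$, let $h:j\to j+1$
be the morphism $0$. Lemma \ref{block} and downward induction give
\begin{align*}
(g_j,1,\ldots,1)&\sim(g_{j+1}h,1,\ldots,1,h)
\sim(g_{j+1}h,g_{j+1},1,\ldots,1,h)\\
&\sim(h,1,\ldots,1,h)\sim(1,\ldots,1),
\end{align*}
and the odd case is dual. Thus $P_{g_0}(N)$ holds if $d^->2m$, and fails if
either depth is less than $2m$.
\end{example}

\begin{example}\label{balanced}
Take three objects $Y$, $B$ and $X$. The endomorphisms of $B$ form the monoid
$\mathbb N\times\mathbb Z_2$. The morphisms $B\to X$ form a copy of
$\mathbb Z_2$, on which $(n,e)$ acts by adding $e$. The morphisms $Y\to B$
form a copy of $\mathbb Z_2$, on which $(n,e)$ acts by adding $n+e$. Besides
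these there are only identities and one morphism $Y\to X$. Let $f=(1,0)$ and
$\sigma=(0,1)$, and choose $h:B\to X$ and $h':Y\to B$. Then $hf=h$ and
$fh'=\sigma h'$.

The difference of the two labels of a cospan, taken in $\mathbb Z_2$ by means
of $e$, is invariant under slides. So $(n,e)$ is $(+-)$-null only if $e=0$.
Similarly, it is $(-+)$-null only if $n+e$ is even. Hence there is no
isomorphism $u$ for which $fu^{-1}$ is null for both words.

Consider the nets with the edges
\[
N_1:\ \infty\to v\leftarrow c\leftarrow v'\to\infty,\qquad
N_2:\ \infty\to v\leftarrow c_1,\quad c_2\leftarrow v'\to\infty,\quad v'\to v,
\]
where each of $c$, $c_1$ and $c_2$ also lies on a cycle of length two through
a new vertex. Both are bipartite, so they are nets with $k=2$, and both have
$d^+=d^-=2$. By Lemma \ref{nec}, $P_f(N_1)$ fails.

In $N_2$, start from $\lambda_0$ and slide both vertices of the cycle of $c_2$
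along $\sigma$. Slide $v$ along $h$ and back, using $h=hf$, so that its edges
from $\infty$ and from $v'$ get the label $f$. The edges leaving $v'$ are now
labelled $f$, $f$ and $\sigma$. Slide $v'$ back along $h'$ and then forward
along $fh'=\sigma h'$. The result is $\lambda_1$, so $P_f(N_2)$ holds.
\end{example}

\section{Bicartesian closed and other categories}

We return to the setting of \cite{P03}, where source and target are the same
category $\cA$. If $\cA$ has a one-way morphism, Theorem \ref{target} decides
$P(N,\cA,\cA)$. Categories with a zero object have no such morphism, and for
them we use the following lemma.

\begin{lemma}\label{small}
Let $N$ have a cycle, let $\cC$ be locally small, and let $f:A\to B$ with
$A\not\cong B$. Then $P_f(N,\Set)$ fails. If the hom-sets of $\cC$ are finite,
it fails for a model in finite sets.
\end{lemma}

\begin{proof}
Let $Z$ be a cycle with least level $r$ and greatest level $r'$. Apply the
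construction of Lemma \ref{complete} to $Z$ alone, and treat the other places
and variables of $N$ as dummies. For $j<r$, the functor $F_j$ is a constant
singleton.

For $r\le j<r'$, the part of $Z$ up to level $j$ is a disjoint union of
directed paths, each from a negative place $p$ to a positive place $q$ of
$M_j$. Slides preserve the composite along each such path, and they can make
all its labels but the last identities. So $F_j(x)$ is a finite product of
sets $\cC(x_p,x_q)$.

For $j\ge r'$, the functor $F_j$ is constant, and its value is the set of
classes of labellings of $Z$. Replace this by a two-element set that records
whether the loop at a chosen vertex has a splitting. By the proof of Lemma
\ref{nec}, this depends only on the class. The composite of the resulting
model takes different values at $A$ and $B$, since $1_B$ has a splitting and
$1_A$ has none.
\end{proof}

\begin{theorem}\label{endo}
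Let $\cA$ be a category of one of the following kinds:
\begin{enumerate}
\item[\rm(a)] bicartesian closed;
\item[\rm(b)] locally small, with all small products or all small coproducts;
\item[\rm(c)] with finite hom-sets, and with finite products or finite
coproducts.
\end{enumerate}
Then $P(N,\cA,\cA)$ holds iff $N$ has no cycle or $\cA$ is a preorder.
\end{theorem}

\begin{proof}
Only necessity needs proof. Let $N$ have a cycle, and let $a_0,a_1:T\to X$ be
distinct morphisms of $\cA$.

In case (a), $\cA$ has a terminal object $\mathrm I$, so it does not satisfy
the quadrangle condition. Let $\mathrm O$ be initial. If there were a morphism
$\mathrm I\to\mathrm O$, then $T$ would be a retract of
$T\times\mathrm O\cong\mathrm O$, and $a_0=a_1$. So $\mathrm O\to\mathrm I$ is
one-way, and Theorem \ref{target} applies.

In cases (b) and (c), either $\mathrm O\to T$ or $X\to\mathrm I$ exists, and
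it joins non-isomorphic objects. So Lemma \ref{small} gives a counterexample
in sets, or in finite sets. If $\cA$ has the coproducts, send a set $S$ to the
coproduct of $S$ copies of $T$. This functor is faithful, because $a_0$ and
$a_1$ separate the coprojections. If $\cA$ has the products, then
$S\mapsto X^S$ is contravariant and faithful for the dual reason, and we
compose it with the contravariant power set functor. In both cases the
faithful functor carries the counterexample into $\cA$.
\end{proof}

So the criterion of \cite{P03} is exact in each nondegenerate topos, and in
each of the categories of groups, of modules over a nonzero ring, of
topological spaces and of finite pointed sets. Canonical transformations are
dinatural in every bicartesian closed category \cite[Section 5]{P03}. Theorem
\ref{endo} shows that, outside preorders, arbitrary g-dinatural
transformations fail to compose in each such category, along every
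amalgamation with an alternating loop.

One might now expect that $P(N,\cA,\cA)$ for all $N$ is equivalent to the
quadrangle condition, with no hypothesis on $\cA$. This is false.

\begin{theorem}\label{countable}
Let $\cA$ be the category of at most countable pointed sets, or that of at
most countable groups. Then $\cA$ does not satisfy the quadrangle condition,
but $P(N,\cA,\cA)$ holds for every net $N$.
\end{theorem}

\begin{proof}
The category $\cA$ has a zero object and is not a preorder, which gives the
first claim. We show that every functor $H:\cA^{op}\to\cA$ sends all morphisms
to isomorphisms.

Let $z$ be the zero endomorphism of an object $X$, and suppose that
$H(z)\xi\ne\xi$ for some $\xi\in H(X)$. Let $W$ be the coproduct of countably
many copies of $X$, with coprojections $i_n$. For $S\subseteq\mathbb N$,
define $r_S:W\to X$ by $r_Si_n=1_X$ for $n\in S$ and $r_Si_n=z$ otherwise.
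Then $H(i_n)H(r_S)\xi=\xi$ iff $n\in S$. So the elements $H(r_S)\xi$ of $H(W)$
are all distinct, although $H(W)$ is countable. This contradiction shows that
$H(z)$ is the identity. Hence $H$ inverts $0\to X$ for every $X$, and
therefore it inverts every morphism.

Applying this to one negative place at a time, we see that $s_0$ and $t_1$ in
Lemma \ref{Qsuff} are invertible. The premises of (Q) then give
\[
b_0a_0=b_1s_1s_0^{-1}a_0=b_1t_1^{-1}t_0a_0=b_1a_1 ,
\]
and that lemma completes the proof.
\end{proof}

Thus all dinatural transformations compose in countable pointed sets, while
every cycle gives a counterexample both in finite pointed sets and in all
pointed sets.

Two questions remain open here. We have no description of all the categories
$\cA$ without one-way morphisms for which $P(N,\cA,\cA)$ holds. And in case
(c) of Theorem \ref{source}, for an arbitrary source, we have no exact
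criterion more explicit than Lemma \ref{complete}. By Example \ref{balanced},
such a criterion would have to use more of the net than its two depths.

\end{document}
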